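\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\ $\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Global Static Bifurcation for Gradient Evolution\\[1ex] Equations with Arbitrary Crossing Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove global static bifurcation theorems for gradient systems that require only a nonzero crossing number and a compactness condition. The continua are found in the plane bifurcation diagram, since in the phase space they need not exist. For $u_t+Au=\lam u+g(u)$ we show that the closure of the set of pairs $(\lam,\|u\|)$ given by nontrivial equilibria has an unbounded component through every eigenvalue of $A$, whatever its multiplicity. For general dependence on $\lam$ we obtain an alternative of Rabinowitz type. We also weaken the hypotheses of the global theorem of Li and Wang for non-gradient systems.

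\section{Introduction}

Consider the evolution equation
\begin{equation}\label{e1}
u_t+Au=f_\lam(u),\qquad f_\lam(0)\equiv0,
\end{equation}
where $A$ is sectorial with compact resolvent and $\lam\in\R$. If the crossing number $\mathfrak m$ at $\lam_0$ is odd, Rabinowitz's theorem \cite{R1} says that the branch $\Gamma$ of equilibria issuing from $(0,\lam_0)$ is unbounded or reaches another trivial solution. Li and Wang \cite[Theorem 7.5]{LW} allow $\mathfrak m$ to be even. They assume that $\{0\}$ is an isolated invariant set at $\lam_0$, and that the Euler number $\chi$ of its Conley index on the center manifold satisfies $\chi\ne1$ or $\chi\ne(-1)^{\mathfrak m}$. Their conclusion has a third case, in which the branches leaving to the right and to the left join to form a loop. They point out that, without the parity condition, global static bifurcation is an open problem even for gradient systems.

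For gradient systems, local bifurcation occurs whenever $\mathfrak m\neq0$ \cite{K,R2}. Is there a global theorem under this condition alone? For $\Gamma$ itself there is none, by an example of B\"ohme \cite{B}; see also \cite{ABH,T}. Two substitutes are known. One replaces equilibria by compact invariant sets \cite{LW0,ZL}. The other, which is the work closest to ours, is due to Amster, Benevieri and Haddad \cite{ABH}. They find a connected set of pairs (parameter, critical value) that is unbounded or reaches an end of the parameter interval. Besides a Palais--Smale condition, they assume that the $\lam$-derivative of the energy is bounded where $\lam$ and the energy are bounded. Their theorem concerns energies and does not locate the norms of the solutions.

Here we show that global bifurcation does hold in the usual bifurcation diagram, in which the norm is plotted against the parameter.

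First, we treat the gradient equation
\begin{equation}\label{e2}
u_t+Au=\lam u+g(u)
\end{equation}
in a Hilbert space. Under a standard compactness condition, which is automatic in finite dimensions, we prove the following (Theorem \ref{tA}).
\begin{quote}
{\em For every eigenvalue $\lam_0$ of $A$, the component of $(\lam_0,0)$ in the closure of $\{(\lam,\|u\|):u\ne0\mbox{ is an equilibrium of \eqref{e2}}\}$ is unbounded.}
\end{quote}
There is no condition on the multiplicity, on the isolation of $0$, or on $\chi$, and both of the bounded cases in \cite{LW} disappear. The same holds for any energy $J_\lam$ that is nonincreasing in $\lam$, with $-\pa_\lam J_\lam(u)$ in place of $\frac12\|u\|^2$ (Theorem \ref{tM}).

Secondly, we remove the monotonicity. For arbitrary dependence on $\lam$, given an a priori bound, a change of Morse index produces a continuum in the diagram that is unbounded or returns to the $\lam$-axis (Theorem \ref{tG}).

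Thirdly, we return to the general equation \eqref{e1}. We obtain the three cases of \cite{LW} when $0$ is merely an isolated equilibrium, with no spectral hypothesis, and for a single connected set of nontrivial equilibria (Theorem \ref{tN}). This part is a short application of the classical degree method of \cite{R1,D}. For other results at even multiplicity, based on nondegenerate higher order terms, see \cite{K,MW} and the references in \cite{T}.

Finally, we give two polynomial examples that satisfy the hypotheses of \cite{LW}. They show that the statement displayed above becomes false if one replaces the diagram by $\Gamma$, or if one drops the gradient structure.

The main step is to show that a plane curve surrounding a change of Morse index must meet the diagram. We regard $\lam$ and $-\pa_\lam J$ as conjugate coordinates and build a functional whose critical points are the equilibria lying over the curve. The construction is the discrete action of Chaperon \cite{C} and Laudenbach--Sikorav \cite{LS}, and the comparison of sublevel sets is customary in the theory of generating functions \cite{V}. For closed curves we also follow the homology of sublevel sets along a parameter, as in \cite{ABH}, after applying a high power of a twist map. To our knowledge the resulting bifurcation theorems are new.

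Section 2 collects preliminaries, and Section 3 constructs the functional. Section 4 proves the two intersection theorems, from which the global theorems are deduced in Section 5. Section 6 deals with non-gradient systems, and Section 7 contains the examples.

\section{Preliminaries}

\subsection{Basic topological facts}

We use two forms of the separation lemma.

\begin{lemma}\label{lS}{\rm\cite{W}}
Let $C$ be a bounded component of a closed set $Y\subset\R^2$, and let $Y'$ be a closed set disjoint from $C$. Then there is a compact set $K$ with $C\subset K\subset Y\setminus Y'$ such that $Y\setminus K$ is closed. Hence there is $f\in C_c^\infty(\R^2)$ with $f=1$ on $K$ and $f=0$ on $(Y\setminus K)\cup Y'$.
\end{lemma}

\begin{lemma}\label{lA}{\rm\cite{A}}
Let $p\ne q$ be points of a compact metric space $Y$. Either some open and closed subset of $Y$ contains $p$ but not $q$, or $Y\setminus\{p,q\}$ has a connected subset whose closure contains $p$ and $q$.
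\end{lemma}

\subsection{Some facts from Morse theory}

Homology has coefficients in $\mathbb Z_2$. Let $F$ be a $C^1$ functional on a Hilbert space that satisfies the Palais--Smale condition (PS), and put $F^c=\{F\le c\}$. The following facts are standard \cite[Chap.\,I]{Ch}.
\begin{enumerate}
\item[(M1)] If $[c,d]$ contains no critical value, then $F^c$ is a deformation retract of $F^d$.
\item[(M2)] Suppose that $[c,d]$ contains exactly one critical value, which lies in $(c,d)$. Suppose that the critical points at this level are nondegenerate, with $F$ of class $C^2$ near them. Then $\dim H_q(F^d,F^c)$ is the number of those of Morse index $q$.
\end{enumerate}

\begin{lemma}\label{l0}
Let $F$ satisfy (PS), with all its critical values in $(c,d)$. If $F-\widetilde F$ is bounded for some $C^1$ functional $\widetilde F$ with $\inf\|\widetilde F'\|>0$, then $H_*(F^d,F^c)=0$.
\end{lemma}
\pf If $|F-\widetilde F|\le C$, then
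$$(F^d,F^{c-2C})\subset(\widetilde F^{d+C},\widetilde F^{c-C})\subset(F^{d+2C},F^c).$$
By (M1), the outer pairs have the homology of $(F^d,F^c)$ and the composite inclusion induces an isomorphism. The middle pair has zero homology, again by (M1).\eop

\begin{lemma}\label{lC}
Let $F_s(w)$ be $C^1$ in $(s,w)$, where $s$ lies in a compact interval, and let $\pa_sF_s$ be bounded. Assume that every sequence $(s_n,w_n)$ with $F_{s_n}(w_n)$ bounded and $F_{s_n}'(w_n)\to0$ has a convergent subsequence. If $c<d$ are regular values of $F_{s_0}$, then $H_*(F_s^d,F_s^c)\cong H_*(F_{s_0}^d,F_{s_0}^c)$ for $s$ near $s_0$.
\end{lemma}
\pf There is $\ve>0$ such that, for $s$ near $s_0$, we have $|F_s-F_{s_0}|\le\ve$ and $F_s$ has no critical value within $3\ve$ of $c$ or $d$. Put $P_s^t=(F_s^{d+t},F_s^{c+t})$. In the chain $P_{s_0}^0\subset P_s^\ve\subset P_{s_0}^{2\ve}\subset P_s^{3\ve}$, the composite of two consecutive inclusions induces an isomorphism by (M1). Hence each inclusion does, and one more use of (M1) gives the result.\eop

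\subsection{Area-preserving maps of the plane}

Write $(x,y)$ for the coordinates of $\R^2$ and $Z=\{y=0\}$ for the axis. Let $\cG$ be the group of time-one maps of smooth, compactly supported, time-dependent Hamiltonians on $\R^2$. The next lemma is well known; Appendix A recalls the proof.

\begin{lemma}\label{lH}
{\rm(1)} Every smooth Jordan curve is mapped by some $\phi\in\cG$ onto a circle centered at the origin.

{\rm(2)} Let $L$ be a smoothly embedded line that coincides with $\ell=\{y=-1\}$ outside a compact set, and let $\int_L(y+1)\,dx=0$. Then $\phi(L)=\ell$ for some $\phi\in\cG$.
\end{lemma}

A closed, compactly supported $1$-form on $\R^2$ has a unique compactly supported primitive. So for $\phi\in\cG$ we may define $\sigma_\phi\in C_c^\infty(\R^2)$ by
\begin{equation}\label{sig}
d\sigma_\phi=y\,dx-\phi^*(y\,dx).
\end{equation}
By uniqueness, $\sigma_{\psi\circ\phi}=\sigma_\phi+\sigma_\psi\circ\phi$.

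Let $\phi:(x,y)\mapsto(X,Y)$ belong to $\cG$ and be $C^1$-close to the identity. Then $(X,y)$ are global coordinates, and $(y-Y)\,dX+(X-x)\,dy$ is closed and compactly supported. Its primitive $h(X,y)\in C_c^\infty(\R^2)$ generates $\phi$, in the sense that
\begin{equation}\label{gen}
\phi(x,y)=(X,Y)\iff X=x+\pa_2h(X,y),\quad Y=y-\pa_1h(X,y).
\end{equation}
Differentiation shows that $\sigma_\phi(x,y)=y(x-X)+h(X,y)$. By subdividing the time interval, every $\phi\in\cG$ can be written as $\phi_k\circ\dots\circ\phi_1$, where each $\phi_j$ has such a generating function $h_j$.

\section{A Functional Attached to a Plane Curve}

\subsection{Fundamental assumptions and notations}

Let $E$ be a real Hilbert space and $J\in C^1(E\times\R)$. We write $J_\lam=J(\cdot,\lam)$; the equilibria of the gradient system are the critical points of $J_\lam$. Set
$$Q(u,\lam)=-\pa_\lam J(u,\lam),\qquad \Pi(u,\lam)=(\lam,Q(u,\lam))\in\R^2,$$
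$$\cN=\{(u,\lam):J_\lam'(u)=0,\ u\ne0\},\qquad \cD=\overline{\Pi(\cN)}.$$
We call $\cD$ the {\em bifurcation diagram}. Throughout Sections 3--5 we assume:
\begin{enumerate}
\item[(J1)] $J$ is $C^2$ near $\{0\}\times\R$, and $J_\lam(0)=0$, $J_\lam'(0)=0$ for all $\lam$.
\item[(J2)] Every sequence $(u_n,\lam_n)$ along which $J$ and $\Pi$ are bounded and $J_{\lam_n}'(u_n)\to0$ has a convergent subsequence.
\end{enumerate}
When there is no monotonicity in $\lam$ we shall also use:
\begin{enumerate}
\item[(J3)] $J$ is bounded on $\cN\cap\Pi^{-1}(K)$ for every bounded $K\subset\R^2$.
\end{enumerate}
Under (J2) and (J3) we have $\cD=\Pi(\overline\cN)$, so that every point of $\cD$ comes from an equilibrium.

Note that $\Pi(0,\lam)=(\lam,0)$. A parameter $\lam$ is {\em regular} if $J_\lam''(0)$ is invertible and has finite Morse index $m(\lam)$. The regular parameters form an open set on which $m$ is locally constant. If all $\lam\ne\lam_0$ near $\lam_0$ are regular, the {\em crossing number} at $\lam_0$ is $m(\lam_0+)-m(\lam_0-)$.

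\subsection{The functional}

Let $\phi=\phi_k\circ\dots\circ\phi_1\in\cG$ be factored as in Section 2.3. Let $S(x,\eta)$ be a smooth function on $\R^2$; we allow the variable $\eta$ to be absent. For $\xi=(x_0,\dots,x_k,y_1,\dots,y_k,\eta)$ and $u\in E$, define
$$T(\xi)=\sum_{j=1}^k\big[y_j(x_{j-1}-x_j)+h_j(x_j,y_j)\big]+S(x_k,\eta),$$
$$F(u,\xi)=J(u,x_0)+T(\xi).$$
Put $y_{k+1}=\pa_xS(x_k,\eta)$ and $z_j=(x_j,y_{j+1})$ for $0\le j\le k$.

The function $T$ is the functional $F$ of the {\em model system} $E=\{0\}$, $J=0$. Comparison with the model will spare us any computation of Maslov indices.

\begin{lemma}\label{lF}
{\rm(1)} The critical points of $F$ correspond bijectively to the triples $(u,\lam,\eta)$ such that $J_\lam'(u)=0$ and the point $(x,y)=\phi(\Pi(u,\lam))$ satisfies
$$y=\pa_xS(x,\eta),\qquad \pa_\eta S(x,\eta)=0.$$
At such a point $z_0=\Pi(u,\lam)$, $z_k=\phi(z_0)$, and
\begin{equation}\label{val}
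F=J(u,\lam)+\sigma_\phi(z_0)+S(x_k,\eta).
\end{equation}
In particular, $(0,\xi)$ is critical for $F$ if and only if $\xi$ is critical for $T$, and the critical values agree.

{\rm(2)} A Palais--Smale sequence of $F$ along which $(x_k,\eta)$ is bounded has a convergent subsequence. This remains true if $S$ depends smoothly on a parameter that varies in a compact interval along the sequence.

{\rm(3)} Let $(0,\xi)$ be a critical point with $x_0$ regular. Assume that near $(x_k,\eta)$ the function $S$ is the sum of a linear function of $x$ and a Morse function of $\eta$, and that the tangent to $\phi(Z)$ at $z_k$ is not horizontal. Then $(0,\xi)$ and $\xi$ are nondegenerate, and their Morse indices satisfy
$$\operatorname{ind}(F;(0,\xi))=m(x_0)+\operatorname{ind}(T;\xi).$$
\end{lemma}
\pf We have $\pa_uF=J_{x_0}'(u)$, $\pa_\eta F=\pa_\eta S$, $\pa_{x_0}F=y_1-Q(u,x_0)$, and, for $1\le j\le k$,
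\begin{equation}\label{der}
\pa_{y_j}F=x_{j-1}-x_j+\pa_2h_j(x_j,y_j),\qquad
\pa_{x_j}F=y_{j+1}-y_j+\pa_1h_j(x_j,y_j).
\end{equation}

(1) By \eqref{gen}, the expressions \eqref{der} vanish exactly when $z_j=\phi_j(z_{j-1})$. The $j$-th bracket in $T$ then equals $\sigma_{\phi_j}(z_{j-1})$, and these terms add up to $\sigma_\phi(z_0)$.

(2) The number $y_{k+1}$ is bounded, and so are the derivatives of the $h_j$. By \eqref{der} and descending induction, $\xi$ is bounded. Hence $Q=y_1-\pa_{x_0}F$ and $J=F-T$ are bounded, and (J2) applies.

(3) By (J1), the Hessian of $F$ is $J_{x_0}''(0)\oplus T''(\xi)$. A vector $\dot\xi$ in the kernel of $T''(\xi)$ satisfies the linearized equations
$$\dot y_1=0,\qquad \dot z_j=D\phi_j\,\dot z_{j-1},\qquad \dot y_{k+1}=0,\qquad \dot\eta=0.$$
Thus $D\phi(z_0)(\dot x_0,0)$ is horizontal. This forces $\dot x_0=0$, and hence $\dot\xi=0$.\eop

\section{Intersection Theorems for the Bifurcation Diagram}

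In this section $a<b$ are regular parameters.

\subsection{Arcs}

\begin{theorem}\label{tArc}
Assume that $Q\ge0$ on $E\times\R$. Let $\gamma\subset\{y\ge0\}$ be a smoothly embedded arc from $(a,0)$ to $(b,0)$ that meets $Z$ only at its ends, and transversally. If $m(a)\ne m(b)$, then $\gamma$ meets $\Pi(\cN)$.
\end{theorem}
\pf Assume that $\gamma\cap\Pi(\cN)=\emptyset$. Join the ends of $\gamma$ to $\ell$ within the strip $-1\le y\le0$. This gives a smoothly embedded line $L$, equal to $\ell$ outside a compact set, with $L\cap\{y\ge0\}=\gamma$. The integral $\int_L(y+1)\,dx$ is positive, and we make it zero by adding a downward bump far to the right. By Lemma \ref{lH}, $\phi(L)=\ell$ for some $\phi\in\cG$. Form $F$ with this $\phi$ and with $S(x)=-x$.

The derivative of $F$ under the simultaneous translation of $x_0,\dots,x_k$ is
\begin{equation}\label{tr}
-Q(u,x_0)-1+\sum_{j=1}^k\pa_1h_j(x_j,y_j).
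\end{equation}
Since $Q\ge0$, all late terms of a Palais--Smale sequence have $(x_j,y_j)\in\operatorname{supp}h_j$ for some $j$. The differences $x_j-x_{j-1}$ are bounded by \eqref{der}, so $x_k$ is bounded. By Lemma \ref{lF}(2), $F$ satisfies (PS).

Let $\widetilde F$ be obtained from $F$ by deleting the terms $h_j$. Then $F-\widetilde F$ is bounded, and the computation \eqref{tr} gives $\inf\|\widetilde F'\|>0$.

The critical points of $F$ correspond to the equilibria with $\Pi(u,\lam)\in L$. As $Q\geq0$, these are just $(0,a)$ and $(0,b)$. By Lemma \ref{lF}(3) the two critical points are nondegenerate, with indices $m(a)+\mu_a$ and $m(b)+\mu_b$, where $\mu_a,\mu_b$ are the indices for $T$.

Lemma \ref{l0} gives $H_*(F^C,F^{-C})=0$ for large $C$. By (M2) and the exact sequence of a triple, the two critical values are distinct, and the index at the higher one exceeds the index at the lower one by exactly $1$. The same argument applies to $T$, which has the same critical values. Therefore
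$$(m(a)+\mu_a)-(m(b)+\mu_b)=\mu_a-\mu_b,$$
that is, $m(a)=m(b)$.\eop

\subsection{Closed curves}

A Jordan curve encloses positive area, so it cannot be reached from a line as in Lemma \ref{lH}(2). Instead we twist along it many times. This separates the critical values coming from its inside from those coming from its outside.

\begin{theorem}\label{tJ}
Assume {\rm(J3)}. Let $\gamma$ be a smooth Jordan curve that meets $Z$ only at $(a,0)$ and $(b,0)$, and transversally. If $m(a)\ne m(b)$, then $\gamma$ meets $\cD$.
\end{theorem}
\pf Assume that $\gamma\cap\cD=\emptyset$. Use polar coordinates $(r,\theta)$, and choose $\phi_0\in\cG$ with $\phi_0(\gamma)=\{r=r_0\}$. Put $R=2r_0$. The area enclosed by $\gamma$ is $\fa=\pi r_0^2$.

\medskip
{\em Step 1. A family of functions $S_s$.} Take a smooth function $\beta$ with $\beta(\eta)=\eta$ for $|\eta|\ge3$, whose only critical points are $\pm1$, both nondegenerate. Take $\psi_\pm,\psi\in C_c^\infty(\R)$ such that $\psi_\pm=1$ near $\pm1$, $\psi_\pm=0$ near $\mp1$, and $\psi=1$ on $[-R,R]$. For $|s|\le R$ set
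$$S_s(x,\eta)=M\eta+\psi(x)\big\{M(\beta(\eta)-\eta)+x\,(s\psi_+(\eta)+R\psi_-(\eta))\big\}.$$
Since $\beta'\neq0$ on the supports of $\psi_\pm'$, we can fix $M>0$ so large that, for $|x|\le R$, the zeros of $\pa_\eta S_s$ are exactly $\eta=\pm1$. At these zeros $\pa_xS_s$ equals $s$ and $R$, respectively. Hence:
\begin{enumerate}
\item[(i)] $S_s-M\eta$ is supported in a compact set independent of $s$.
\item[(ii)] If $\pa_\eta S_s=0$ and $(x,\pa_xS_s)$ lies in the disc $\{r<R\}$, then $\eta=1$, and $S_s=sx+M\beta(\eta)$ near this point.
\end{enumerate}
Given $\phi\in\cG$, let $F_s$ and $T_s$ be formed with $\phi$ and $S_s$. By (i) and Lemma \ref{lF}(2), the family $F_s$ satisfies the hypotheses of Lemma \ref{lC}. Replacing $S_s$ by $M\eta$ gives a functional $\widetilde F$ as required in Lemma \ref{l0}.

\medskip
{\em Step 2. The twist.} For an integer $N\ge1$, put $I=[-1,2\pi N+1]$. Fix a smooth nondecreasing function $\kappa$ that equals $0$ to the left of $I$ and $2\pi N$ to the right of $I$, with $\kappa(t)=t$ on $[1,2\pi N-1]$. For small $\delta>0$ write $r=r_0-\delta t$, and let $\cR\subset\{0<r<R\}$ be the annulus $\{t\in I\}$. The map
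$$\tau(r,\theta)=(r,\theta+\kappa(t))$$
is the identity off $\cR$. It is the time-one map of a compactly supported radial Hamiltonian, so $\tau\in\cG$. From $y\,dx=\frac12d(xy)-\frac12r^2d\theta$ we get
$$\sigma_\tau=w+\tfrac12\big(xy-(xy)\circ\tau\big),\qquad
w=\int_{-\infty}^t\tfrac12(r_0-\delta t')^2\kappa'(t')\,dt'.$$
The function $w$ is nonnegative, vanishes on the outer side of $\cR$, and is constant on the inner side. As $\delta\to0$, it tends to $\frac12r_0^2\kappa$ in $C^1(I)$. In particular the inner constant tends to $N\fa$.

We take $\phi=\tau\circ\phi_0$. At a critical point of $F_s$ put $z'=\phi_0(z_0)$. Then $|z'|=|z_k|$, so by (i) the points $z_0,z',z_k$ and the number $\eta$ lie in bounded sets independent of $s,N,\delta$. By (J3) and \eqref{val}, there is $C_0$ independent of $s,N,\delta$ such that
\begin{equation}\label{est}
|F_s-w(z')|<C_0\quad\mbox{at every critical point of }F_s.
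\end{equation}

\medskip
{\em Step 3. The choice of a level.} Define
$$\omega=\sigma_{\phi_0}+(xy)\circ\phi_0+M\beta(1),\qquad
W(\theta)=r_0^2\Big(\frac\theta2+\frac{\sin2\theta}4\Big).$$
Then $W'=r_0^2\cos^2\theta$, and $W$ is an increasing homeomorphism of $\R$ with $W(\theta+\pi)=W(\theta)+\fa/2$.

Choose the polar angle of $\phi_0$ continuously along the upper arc $\gamma_+$ of $\gamma$. Let $\theta_a,\theta_b$ be its values at the ends, and put $e_i=\omega(i,0)-W(\theta_i)$ for $i=a,b$. By \eqref{sig}, $d\omega=y\,dx+\phi_0^*(x\,dy)$, and $x\,dy=dW$ on the circle $\{r=r_0\}$. Hence
\begin{equation}\label{area}
e_b-e_a=\int_{\gamma_+}y\,dx\in(0,\fa),
\end{equation}
because this integral is the area of the part of the interior of $\gamma$ that lies above $Z$.

For $c\in\R$ let $\vartheta_i=W^{-1}(c-e_i)$. As a function of $c$, $\cos\vartheta_i$ has period $\fa$; it is positive on one open half-period and negative on the other. By \eqref{area}, there is an interval of values of $c$ on which $\cos\vartheta_a>0>\cos\vartheta_b$. On this interval $\sin\vartheta_a-\sin\vartheta_b$ is strictly increasing. After adding a large multiple of $\fa$, we can therefore fix $c>C_0$ such that
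$$\cos\vartheta_a>0>\cos\vartheta_b,\qquad \sin\vartheta_a\ne\sin\vartheta_b,\qquad t_i:=\vartheta_i-\theta_i>1.$$
Next fix $N$ with $N\fa>c+C_0$ and $t_a,t_b<2\pi N-1$. It remains to choose $\delta$ small.

By \eqref{est}, a critical point with $z'\notin\cR$ has value less than $c$ if $z'$ is on the outer side of $\cR$, and greater than $c$ if it is on the inner side.

For small $\delta$, the set $\phi_0^{-1}(\cR)$ misses $\cD$. By transversality it meets $Z$ in two short intervals of regular parameters around $a$ and $b$, each parametrized by $t\in I$. Their images under $\phi$ are two spirals $\zeta_i(t)$, and as $\delta\to0$,
$$\zeta_i(t)\to r_0\big(\cos(\theta_i+\kappa(t)),\,\sin(\theta_i+\kappa(t))\big)\quad\mbox{in }C^1(I).$$
By (ii) and Lemma \ref{lF}(1), the critical points with $z'\in\cR$ are exactly those with $u=0$, $\eta=1$ and $z_k=\zeta_i(t)$, where $s$ is the ordinate of $\zeta_i(t)$. By \eqref{val} their values are
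$$v_i(t)=\omega(z_0)+w+\tfrac12(xy)(z_k)-\tfrac12(xy)(z').$$
Thus $v_i\to e_i+W(\theta_i+\kappa(\cdot))$ in $C^1(I)$. The limit takes the value $c$ only at $t_i$, where its derivative is positive. So for small $\delta$ the equation $v_i(t)=c$ has exactly one solution, and this solution is close to $t_i$.

Let $(X_i,s_i)$ be the corresponding point of $\zeta_i$. It is close to $r_0(\cos\vartheta_i,\sin\vartheta_i)$, and the ordinate of $\zeta_i'$ there is close to $r_0\cos\vartheta_i\neq0$. We conclude that, for a small fixed $\delta$:
\begin{enumerate}
\item[(iii)] $X_a>0>X_b$, and $s_a,s_b$ are distinct points of $(-R,R)$.
\item[(iv)] $c$ is a regular value of $F_s$ for $s\neq s_a,s_b$. The functional $F_{s_i}$ has exactly one critical point at level $c$. By Lemma \ref{lF}(3) it is nondegenerate, of index $q_i=m(i)+\mu_i$, where $\mu_i$ is the index for $T_{s_i}$.
\end{enumerate}

\medskip
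{\em Step 4. Counting.} By \eqref{est}, all critical values of $F_s$ exceed $-C_0$. Put $\mathcal H(s)=H_*(F_s^c,F_s^{-C_0})$. For $s=\pm R$, (ii) shows that there is no critical point with $|z'|<R$, so all critical values are below $c$. By Lemma \ref{l0},
$$\mathcal H(-R)=\mathcal H(R)=0.$$
By Lemma \ref{lC}, $\mathcal H(s)$ is locally constant up to isomorphism for $s\ne s_a,s_b$.

The critical point in (iv) continues to a critical point of $F_s$ for $s$ near $s_i$. The derivative of its value at $s=s_i$ is $\pa_sS_s=X_i$. By compactness there is $\ve>0$ such that, for $s$ near $s_i$, it is the only critical point with value in $[c-\ve,c+\ve]$. Put $\mathcal H_i^\pm=H_*(F_{s_i}^{c\pm\ve},F_{s_i}^{-C_0})$. By (M1) and Lemma \ref{lC}, for $s$ near $s_i$,
$$\mathcal H(s)\cong\mathcal H_i^+\ \mbox{ if }X_i(s-s_i)<0,\qquad
\mathcal H(s)\cong\mathcal H_i^-\ \mbox{ if }X_i(s-s_i)>0.$$
Now use (M2) and the exact sequence of a triple. If one of $\mathcal H_i^\pm$ is finite-dimensional, so is the other. In that case the Poincar\'e polynomial of $\mathcal H_i^+$ minus that of $\mathcal H_i^-$, in the indeterminate $\mathsf t$, is
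$$\Delta_i\in\{\mathsf t^{\,q_i},\,-\mathsf t^{\,q_i-1}\}.$$
As $s$ goes from $-R$ to $R$, the Poincar\'e polynomial of $\mathcal H(s)$ starts and ends at $0$. By (iii) it jumps by $-\Delta_a$ at $s_a$ and by $\Delta_b$ at $s_b$. Hence $\Delta_a=\Delta_b$, which forces $q_a=q_b$.

The critical points of $T_s$ are those of $F_s$ with $u=0$, with the same values. So this step applies without change to $T_s$ and gives $\mu_a=\mu_b$. Therefore $m(a)=m(b)$.\eop

\section{Global Static Bifurcation Theorems}

\subsection{Monotone dependence on the parameter}

\begin{theorem}\label{tM}
Assume {\rm(J1)} and {\rm(J2)}. Suppose that $J_\lam(u)$ is nonincreasing in $\lam$ and that the regular parameters are dense. If the crossing number at $\lam_0$ is nonzero, then $(\lam_0,0)\in\cD$, and the component of $\cD$ containing this point is unbounded.
\end{theorem}
\pf We have $Q\ge0$, and the form $J_\lam''(0)$ is nonincreasing in $\lam$. So $m$ is nondecreasing, and $m(a)<m(b)$ for all regular $a<\lam_0<b$.

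Suppose that the component of $(\lam_0,0)$ in $Y=\cD\cup\{(\lam_0,0)\}$ is bounded. Take $f$ from Lemma \ref{lS} with $Y'=\emptyset$, and let $c\in(0,1)$ be a regular value of both $f$ and $f|_Z$. Then $f^{-1}(c)\cap\{y\ge0\}$ is a compact one-dimensional manifold that misses $Y$ and meets $Z$ transversally along its boundary. Since $f(\lam_0,0)=1$ and $f$ has compact support, an odd number of boundary points lie to the left of $\lam_0$.

Hence some component is an arc from $(a,0)$ to $(b,0)$ with $a<\lam_0<b$. After a small horizontal translation, $a$ and $b$ are regular and the arc still misses $\cD$. This contradicts Theorem \ref{tArc}. So the component is unbounded, and in particular $(\lam_0,0)\in\cD$.\eop

We apply this to \eqref{e2}. Let $A$ be self-adjoint and bounded below, with compact resolvent, in a real Hilbert space $(X,\|\cdot\|)$. Fix $\nu$ with $A+\nu\geq1$, and let $E$ be the form domain, with norm $\|u\|_E=\|(A+\nu)^{1/2}u\|$. Let $g=G'$, where $G\in C^1(E)$ is $C^2$ near $0$ and $G,G',G''$ vanish at $0$. Assume that $G'$ maps bounded subsets of $E$ to precompact subsets of $E^*$. This is automatic when $g$ maps bounded subsets of $E$ to bounded subsets of $X$.

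\begin{theorem}\label{tA}
Assume that one of the following two conditions holds.
\begin{enumerate}
\item[{\rm(G1)}] For every $\rho$ there is $C_\rho$ such that $\langle g(u),u\rangle\le\frac12\|u\|_E^2+C_\rho$ whenever $\|u\|\le\rho$.
\item[{\rm(G2)}] There is $p>2$ such that, for every $\rho$ and some $C_\rho$, we have $pG(u)\le\langle g(u),u\rangle+C_\rho$ whenever $\|u\|\le\rho$.
\end{enumerate}
Then, for every eigenvalue $\lam_0$ of $A$, the closure of
$$\{(\lam,\|u\|):\ Au=\lam u+g(u),\ u\ne0\}$$
has an unbounded component containing $(\lam_0,0)$. Under {\rm(G1)}, taking the closure only adds points $(\lam,0)$ with $\lam$ an eigenvalue of $A$.
\end{theorem}
\pf Let $J_\lam(u)=\frac12\|u\|_E^2-\frac{\lam+\nu}2\|u\|^2-G(u)$, so that $Q=\frac12\|u\|^2$. The nonregular parameters are the eigenvalues, and the crossing number at an eigenvalue is its multiplicity.

If $\lam$ and $\|u\|$ are bounded, (G1) and (G2) give, respectively,
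$$\langle J_\lam'(u),u\rangle\ge\tfrac12\|u\|_E^2-C,\qquad
pJ_\lam(u)-\langle J_\lam'(u),u\rangle\ge(\tfrac p2-1)\|u\|_E^2-C.$$
So the sequences in (J2) are bounded in $E$. They have convergent subsequences because the gradient of $J_\lam$ is a compact perturbation of the identity. Theorem \ref{tM} now applies.

Under (G1) no bound on $J$ was used. Hence equilibria with bounded $(\lam,\|u\|)$ form a precompact set, and the last assertion follows from the implicit function theorem.\eop

In the setting of Krasnosel'skii's local theorem for potential operators \cite{K}, no growth condition is needed.

\begin{corollary}
Let $\Psi\in C^1(E)$ be $C^2$ near $0$, with $\nabla\Psi$ compact and $\nabla\Psi(0)=0$. Let $\mu_0>0$ be an eigenvalue of $\Psi''(0)$. Then the closure in $(0,\infty)\times[0,\infty)$ of
$$\{(\mu,\|u\|_E):\ \nabla\Psi(u)=\mu u,\ u\ne0,\ \mu>0\}$$
has a noncompact component containing $(\mu_0,0)$.
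\end{corollary}
\pf Apply Theorem \ref{tM} to $J_\lam(u)=\frac12e^{-\lam}\|u\|_E^2-\Psi(u)+\Psi(0)$, with $\mu=e^{-\lam}$. A bound on $\Pi$ is a bound on $\lam$ and $\|u\|_E$, so (J2) holds.\eop

\subsection{General dependence on the parameter}

\begin{theorem}\label{tG}
Assume {\rm(J1)--(J3)}. Let $a<b$ be regular, with $m(a)\ne m(b)$ and $(a,0),(b,0)\notin\cD$. Put $B=[a,b]\times\{0\}$. Then the component of $\cD\cup B$ containing $B$ is unbounded or meets $Z\setminus B$.

In particular, suppose that the crossing number at $\lam_0$ is nonzero and that $(\lam_0,0)$ is not an accumulation point of $\cD\cap Z$. Then $(\lam_0,0)\in\cD$, and its component in $\cD$ is unbounded or contains a point $(\lam_1,0)$ with $\lam_1\ne\lam_0$.
\end{theorem}
\pf Suppose that the component is bounded and misses $Z\setminus B$. Choose $\ve<(b-a)/4$ so small that the closed discs $D_a,D_b$ of radius $2\ve$ around $(a,0),(b,0)$ miss $\cD$ and meet $Z$ only at regular parameters. Apply Lemma \ref{lS} with
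$$Y=\cD\cup B,\qquad Y'=Z\setminus\big((a-\ve,b+\ve)\times\{0\}\big).$$

Take a smooth function $f_1(x)$ that equals $1$ on $[a,b]$, vanishes off $(a-\ve,b+\ve)$, and has nonzero derivative on the gaps $(a-\ve,a)$ and $(b,b+\ve)$. Using a cut-off function supported in $D_a\cup D_b$, we change $f$ so that it equals $f_1(x)$ near the closures of these gaps. This does not affect its values on $Y\cup Y'$.

A regular level $f^{-1}(c)$ with $0<c<1$ is a finite union of Jordan curves that miss $\cD$. It meets $Z$ transversally in exactly two points, one in each gap. A Jordan curve transversal to $Z$ crosses it an even number of times, so both points lie on the same curve. The values of $m$ at these points are $m(a)$ and $m(b)$, which contradicts Theorem \ref{tJ}.

For the last assertion, take $a<\lam_0<b$ so close to $\lam_0$ that $\cD\cap B\subset\{(\lam_0,0)\}$.\eop

\begin{remark}\rm
If $Q(u,\lam)\neq0$ on $\cN$, then $(0,\lam_1)$ in the second alternative is a bifurcation point, because $\cD=\Pi(\overline\cN)$. In general the point $(\lam_1,0)$ may come from a nontrivial equilibrium with $Q=0$, and we have not excluded this. We also do not know whether (J3) can be omitted from Theorem \ref{tG}.
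\end{remark}

\section{The Non-gradient Case}

Now let $A$ be sectorial with compact resolvent in a Banach space $X$, and let $0\le\alpha<1$. Let $f:X^\alpha\times\R\to X$ be continuous and bounded on bounded sets, with $f_\lam(0)\equiv0$. The equilibria of \eqref{e1} are the fixed points of the completely continuous map $(\nu+A)^{-1}(\nu+f_\lam)$, for large $\nu$. By the {\em index} of an isolated compact set of equilibria we mean its Leray--Schauder index, which is the equilibrium index of \cite{LW}. Again $\cN$ denotes the set of pairs $(u,\lam)$ with $u$ a nontrivial equilibrium.

Assume that $0$ is an isolated equilibrium at $\lam_0$, and that $M_0=(0,\lam_0)$ is not an accumulation point of other bifurcation points. Let $i_0$ be the index of $0$ at $\lam_0$. Let $i_-$ and $i_+$ be its index for $\lam$ slightly below and slightly above $\lam_0$.

\begin{theorem}\label{tN}
If $i_0\ne i_+$, there is a connected set $\Sigma\subset\cN$ such that $\Sigma\cap\{\lam>\lam_0\}$ accumulates at $M_0$ and one of the following holds:
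\begin{enumerate}
\item[{\rm(1)}] $\Sigma$ is unbounded;
\item[{\rm(2)}] $\overline\Sigma$ contains a point $(0,\lam_1)$ with $\lam_1\ne\lam_0$;
\item[{\rm(3)}] $\Sigma\cap\{\lam<\lam_0\}$ also accumulates at $M_0$.
\end{enumerate}
The symmetric statement holds if $i_0\ne i_-$.
\end{theorem}
\pf Let $\lam_0=0$. Choose a closed ball $U\subset X^\alpha$ centered at $0$ that contains no nontrivial equilibrium for $\lam=0$. Choose $\ve>0$ such that for $|\lam|\le\ve$ there is no equilibrium on $\pa U$ and no bifurcation point other than $M_0$.

Put $\cN_1=\cN\cap(U\times(0,\ve])$, and let $\cN_2$ be the closure of $\cN\setminus\cN_1$ in $\cN$. Both sets are locally compact and $\sigma$-compact, and their intersection is a compact subset of $\{\lam=\ve\}$. Compactify $\cN_1$ by a point $p$ and $\cN_2$ by a point $q$. The union $Y=\cN\cup\{p,q\}$ is compact and metrizable.

A sequence in $\cN_1$ tends to $p$ exactly when it tends to $M_0$. A sequence in $\cN_2$ that tends to $q$ is unbounded, or accumulates at a trivial solution other than $M_0$, or accumulates at $M_0$ from the side $\lam<0$. So the second case of Lemma \ref{lA} gives the conclusion.

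In the first case of that lemma, there is an open and closed subset $\mathcal K$ of $\cN$ whose symmetric difference with $\cN_1$ is precompact in $\cN$. Then $\mathcal K$ is bounded, and its closure contains no trivial solution except possibly $M_0$. By homotopy invariance, the index $d(\lam)$ of the section $\mathcal K[\lam]$ is constant on each of the half-lines $\lam>0$ and $\lam<0$. Since $\mathcal K$ is bounded, $d(\lam)=0$ for all $\lam\ne0$.

For small $|\lam|$, the sets $\mathcal K$ and $\cN_1$ agree inside $U$; otherwise there would be a nontrivial equilibrium in $U$ at $\lam=0$. The part of $\mathcal K[\lam]$ outside $U$ has an index $d'$ that is constant for $|\lam|\le\ve$. Thus $d(\lam)=d'$ for small $\lam<0$, and $d(\lam)=d'+i_0-i_+$ for small $\lam>0$. This gives $i_0=i_+$, a contradiction.\eop

\begin{remark}\rm
Under the hypotheses of \cite[Theorem 7.5]{LW}, Section 6 of that paper gives $i_0=(-1)^{\mathfrak m_1}\chi$ and $\{i_-,i_+\}=\{(-1)^{\mathfrak m_1},(-1)^{\mathfrak m_1+\mathfrak m}\}$, where $\mathfrak m_1$ is the unstable dimension at $\lam_0$. So those hypotheses imply that $i_0\ne i_+$ or $i_0\neq i_-$, and case (3) above is their returning loop. Theorem \ref{tN} needs no differentiability, no center manifold and no dynamical isolation.
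\end{remark}

\section{Examples}

\subsection{The passage to the diagram is necessary}

On $\R^2$ consider $\dot u=\lam u-\nabla V(u)$, where $u=(x,y)=r(\cos\theta,\sin\theta)$ and
$$V=r^2x\,(r^2+y-1).$$
The crossing number at $\lam=0$ is $2$. At $\lam=0$ we have $\dot x=3x^2+y^2+O(r^3)$. So $\{0\}$ is an isolated invariant set of index $\chi=0$, and the hypotheses of \cite{LW} hold after reversing the sign of $\lam$.

The nontrivial equilibria are given by $\pa_\theta V=0$ and $\lam=r^{-1}\pa_rV$, where
$$\pa_\theta V=r^4\big[(r^{-1}-r)\sin\theta+\cos2\theta\big].$$
There is no solution with $\sin\theta=0$. Every other $\theta$ gives exactly one $r>0$, determined by $r-r^{-1}=\cos2\theta/\sin\theta$. On $(-\pi,0)$ we have $r\to0$ at both ends, and on $(0,\pi)$ we have $r\to\infty$ at both ends.

Thus $\overline\cN$ is the disjoint union of a closed loop $\Gamma$ through the only bifurcation point and an unbounded curve. So case (3) occurs even for polynomial gradient systems, and Rabinowitz's alternative fails for $\Gamma$. Theorem \ref{tA} says that the images of the two curves in the $(\lam,r)$-plane must meet.

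Without the condition on $\chi$, the branch can reduce to a point, as in \cite{B}. For instance, let
$$V=e^{-1/r^2}\big(\tfrac12\sin2\theta-2\sin(1/r)\cos\theta\big).$$
Then $\pa_\theta V=e^{-1/r^2}>0$ on each of the closed curves $1/r=2\pi n+\arcsin(\sin\theta)$, $n\ge1$. These curves surround the origin and shrink to it, so $\Gamma=\{(0,0)\}$. Theorem \ref{tA} still gives an unbounded connected set in the diagram.

\subsection{The gradient structure is necessary}

On $\mathbb C$ consider $\dot z=\lam z+|z|^2+i|z|^2z$, with $z=x+iy$. At $\lam=0$ we have $\dot x=|z|^2(1-y)$, so again $\{0\}$ is isolated and $\chi=0$. The nontrivial equilibria are given by $x^2+y^2=y$ and $\lam=-x$. Hence $\overline\cN$ is a single compact loop, and the whole diagram is bounded.

\subsection{Boundary value problems}

Consider the periodic problem of \cite[Section 8]{LW},
$$-u''=\lam u+a(x)u^2+h(x,u),\qquad u(-\pi)=u(\pi),\quad u'(-\pi)=u'(\pi),$$
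where $a$ and $h$ are $C^2$ and $h(x,s)=O(|s|^3)$ at $s=0$. Assume that $sh(x,s)\le C(1+|s|^q)$ for some $3\le q<6$. The Gagliardo--Nirenberg inequality
$$\|u\|_{L^q}^q\le C\|u\|_{H^1}^{(q-2)/2}\|u\|_{L^2}^{(q+2)/2}$$
gives (G1). Therefore an unbounded connected set of pairs $(\lam,\|u\|_{L^2})$ issues from every eigenvalue $k^2$. This uses a one-sided growth bound on $h$, but no condition on the coefficient $a$, whereas \cite[Theorem 8.3]{LW} requires a quadratic form determined by $a$ to be positive definite.

Similarly, consider $-\Delta u=\lam u+g(x,u)$ with Dirichlet conditions on a bounded domain of $\R^n$. Let $g$ be $C^1$, with $g(x,0)=\pa_sg(x,0)=0$ and with $\pa_sg$ of Sobolev-subcritical growth. Condition (G1) holds if $sg(x,s)\le C(1+|s|^q)$ for some $q<2+4/n$. Condition (G2) holds if
$$p\int_0^sg(x,t)\,dt\le sg(x,s)+C(1+s^2)\quad\mbox{for some }p>2.$$
In either case Theorem \ref{tA} applies at every eigenvalue of the Laplacian.

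\section*{Appendix A: Proof of Lemma \ref{lH}}

By the smooth Schoenflies theorem and Smale's theorem on diffeomorphisms of the disc \cite{S}, there is a smooth isotopy $L_t$, $0\le t\le1$, of embedded curves from the given curve to a circle centered at the origin in case (1), or to $\ell$ in case (2). In case (2) it can be taken constant outside a compact set.

In case (1), rescale each $L_t$ about the origin so that the enclosed area is independent of $t$. In case (2), put $e(t)=\int_{L_t}(y+1)\,dx$, so that $e(0)=e(1)=0$. Far to the right, replace a segment of $L_t$ by the graph of $-1-e(t)\psi(x)$, where $\psi$ is a bump function with integral $1$. The integral then vanishes for all $t$.

Let $V_t$ be the velocity field of the new isotopy. The $1$-form $\iota_{V_t}(dx\wedge dy)$ on $L_t$ has integral zero, because this integral is, up to sign, the rate of change of the area. So the form is the differential of a compactly supported function $H_t$ on $L_t$. Using tubular neighborhoods, extend $H_t$ to the plane, smoothly in $t$ and with support in a fixed compact set. Along $L_t$, the Hamiltonian vector field of $H_t$ differs from $V_t$ by a tangent vector. Its flow therefore carries $L_0$ onto $L_1$.\ $\Box$

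\end{document}
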